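\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\UHc}{\overline{\mathbb{H}}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bd}{\boldsymbol{\partial}}
\DeclareMathOperator{\im}{Im}

\title[Stability of $d$-matching polynomials]{An elementary proof of the stability of $d$-matching polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short and self-contained proof of Amini's theorem that the average of the multivariate matching polynomials of the $d$-sheeted coverings of a multigraph is stable. We insert the edges of a random covering one by one, and observe that each insertion amounts to a polar derivative followed by a contraction. Two lemmas, each proved in a few lines, then finish the argument. Neither the Grace-Walsh-Szeg\H{o} theorem nor the characterization of stability preservers is used, and loops require no separate treatment. The first lemma also yields Amini's theorem on relaxed matchings in hypergraphs.
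\end{abstract}

\maketitle

\section{Introduction}

Heilmann and Lieb \cite{HL} proved that the matching polynomial of a graph has only real zeros, and that its multivariate version is \emph{stable}: it does not vanish when all variables have positive imaginary part. While extending the construction of bipartite Ramanujan graphs in \cite{MSS} to coverings of arbitrary degree, Hall, Puder and Sawin \cite{HPS} were led to average the matching polynomial over all $d$-sheeted coverings of a graph. They showed by means of interlacing families that this \emph{$d$-matching polynomial} is real-rooted for loopless graphs, and asked for a more direct proof. Amini \cite{Ami} supplied one, and showed that the multivariate $d$-matching polynomial of every multigraph is stable, loops included.

Amini's proof, the simplest we know of, rests on two general results. One is the Grace-Walsh-Szeg\H{o} coincidence theorem. The other is that taking the multiaffine part of a polynomial preserves stability \cite{COSW}, which he derives from the Borcea-Br\"and\'en characterization \cite{BB}. These results carry the difficulty, since already for a single edge the statement to be proved is Grace's theorem for a half-plane (Remark \ref{rem:grace}). In Theorem \ref{thm:main} we prove the full statement without either of them. The argument is an induction driven by the three identities \eqref{eq:three}. It quotes nothing beyond the fundamental theorem of algebra, takes no limits, and does not distinguish loops from other edges. In the last section we obtain the hypergraph theorem of \cite{Ami} from one of the same lemmas.

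Both of our lemmas are classical, and we include their proofs. The first is Laguerre's theorem on polar derivatives, whose iteration is the traditional route to Grace's theorem, see \cite[Chapter 3]{RS}. The second is a form of the Lieb-Sokal lemma \cite{LS}, see \cite[Lemma 3.2]{Wag}, and we prove it by the product-of-roots argument familiar from Asano contraction \cite{Asa}. Ruelle \cite{Rue} combined Grace's theorem with Asano contraction to locate zeros of graph-counting polynomials. Closest to our inductive step is Leake's proof \cite{Lea} of a multivariate Grace theorem from Laguerre's theorem and the iteration of Cayley's $\Omega$ process. Our contribution is the interpolation \eqref{eq:Fk}, which lets the two lemmas act directly on a random covering.

\section{Preliminaries}

\subsection{Graph coverings and matchings}
All graphs are finite and may have loops and multiple edges. They need not be connected. A \textit{matching} is a set of pairwise disjoint edges, none of them a loop, where parallel edges count as different. The \textit{multivariate matching polynomial} of a graph $H$ with vertex set $V$ is
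\[
\mu_H(\x) \coloneqq \sum_M (-1)^{|M|} \prod_{p \in V \setminus V(M)} x_p ,
\]
where $M$ ranges over the matchings of $H$ and $V(M)$ is the set of vertices covered by $M$. Write $\partial_p \coloneqq \partial/\partial x_p$ and $\x^V \coloneqq \prod_{p\in V} x_p$. We use the standard formula (cf.\ \cite[Section 4]{Ami})
\begin{equation}\label{eq:op}
\mu_H(\x) = \prod_{pq \in E(H)} (1-\partial_p\partial_q)\, \x^V .
\end{equation}
To verify it, expand the product over subsets of $E(H)$. A subset contributes exactly when it differentiates no variable twice, that is, exactly when it is a matching.

Let $G$ be a graph with an arbitrary orientation of its edges, and let $d \geq 1$. Put $V \coloneqq \{v_i : v \in V(G),\ 1 \leq i \leq d\}$. A labeling $\sigma = (\sigma_e)_{e \in E(G)}$ of the edges by permutations in $S_d$ determines a \textit{$d$-covering} of $G$ with vertex set $V$: each edge $e$ from $u$ to $v$ is replaced by the $d$ edges $u_i v_{\sigma_e(i)}$, $1 \leq i \leq d$. As in \cite{HPS, Ami}, we let $\mathcal{C}_{d,G}$ be the probability space of $d$-coverings in which the $\sigma_e$ are independent and uniform.

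\subsection{Stable polynomials}
Let $\UH \coloneqq \{z \in \C : \im z > 0\}$ and let $\UHc$ be its closure. We call a polynomial in the variables $\x = (x_p)_{p \in V}$ \textit{stable} if it has no zero in $\UH^V$, so the zero polynomial is excluded. It is \textit{multiaffine} if it has degree at most one in each variable. We write $\mathbf{e}_p$ for the $p$th unit vector.

\begin{lemma}[Laguerre]\label{lem:lag}
Let $m \geq 1$, and let $g$ be a univariate polynomial of degree at most $m$ without zeros in $\UHc$. Then
\[
g(z) + \frac{t-z}{m}\, g'(z) \neq 0 \qquad \text{for all } z,t \in \UHc .
\]
\end{lemma}

\begin{proof}
Suppose that the expression vanishes for some $z, t \in \UHc$. Since $g(z) \neq 0$, we have $t \neq z$ and $g$ is not constant. Let $r_1,\dots,r_\ell$ be its zeros with multiplicity, so that $1 \leq \ell \leq m$ and $\im r_j < 0$. Then
\[
\frac{1}{z-t} = \frac{g'(z)}{m\,g(z)} = \frac1m \sum_{j=1}^{\ell} \frac{1}{z-r_j}.
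\]
The function $\phi(w) \coloneqq \im(z)\,|w|^2 + \im(w)$ is convex on $\C$. It satisfies $\phi(0) = 0$ and $\phi\bigl(1/(z-r)\bigr) = \im(r)/|z-r|^2$ for $r \neq z$. Hence
\[
0 \leq \phi\Bigl(\frac{1}{z-t}\Bigr) \leq \frac1m \sum_{j=1}^{\ell} \phi\Bigl(\frac{1}{z-r_j}\Bigr) < 0,
\]
a contradiction.
\end{proof}

\begin{lemma}[Lieb-Sokal]\label{lem:con}
Let $A$ and $B$ be multiaffine, and suppose that $A + tB$ is stable for every $t \in \UHc$. Then $A - \partial_p B$ is stable for every $p \in V$.
\end{lemma}

\begin{proof}
Fix $\x \in \UH^V$. By hypothesis, the polynomial
\[
t \mapsto (A+tB)(\x + t\mathbf{e}_p) = A(\x) + t\,(B + \partial_p A)(\x) + t^2\, \partial_p B(\x)
\]
has no zero in $\UHc$. In particular $A(\x) \neq 0$. If $A(\x) = \partial_p B(\x)$, then it is a quadratic whose zeros are of the form $r$ and $1/r$. One of these lies in $\UHc$, a contradiction.
\end{proof}

\section{Stability of $d$-matching polynomials}

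The \textit{multivariate $d$-matching polynomial} of $G$ is
\[
\mu_{d,G}(\x) \coloneqq \E_{H \in \mathcal{C}_{d,G}}\, \mu_H(\x).
\]
It has one variable for each of the $d\,|V(G)|$ vertices of a covering. Setting all of them equal to $x$ gives the $d$-matching polynomial $\mu_{d,G}(x)$ of \cite{HPS}.

In the proof below we join $u_1, u_2, \dots$ in turn to random partners among $v_1,\dots,v_d$. An auxiliary variable $z$ is added to the variable of each $v_j$ that has not yet been chosen. Up to normalization, choosing one of these vertices at random is then differentiation with respect to $z$.

\begin{theorem}[Amini \cite{Ami}]\label{thm:main}
The polynomial $\mu_{d,G}(\x)$ is stable for every $d \geq 1$ and every finite multigraph $G$, with or without loops.
\end{theorem}

\begin{proof}
Let $\tau$ be uniform in $S_d$. For an edge $e$ from $u$ to $v$, where possibly $u = v$, put
\[
T_e \coloneqq \E_\tau \prod_{i=1}^d \bigl(1 - \partial_{u_i}\partial_{v_{\tau(i)}}\bigr).
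\]
By \eqref{eq:op} and independence, $\mu_{d,G}(\x) = \prod_{e \in E(G)} T_e\, \x^V$. The monomial $\x^V$ is multiaffine and stable, and each $T_e$ maps multiaffine polynomials to multiaffine polynomials. It therefore suffices to prove that $T_e f$ is stable whenever $f$ is multiaffine and stable.

For $0 \leq k \leq d$ define
\begin{equation}\label{eq:Fk}
F_k(\x,z) \coloneqq \E_\tau \prod_{i \leq k} \bigl(1 - \partial_{u_i}\partial_{v_{\tau(i)}}\bigr) \prod_{i > k} \bigl(1 + z\,\partial_{v_{\tau(i)}}\bigr) f(\x).
\end{equation}
We show by induction on $k$ that $F_k$ has no zero in $\UH^V \times \UHc$. This is enough, since $F_d = T_e f$. On multiaffine polynomials $1 + z\partial_p$ is the substitution $x_p \mapsto x_p + z$. Thus $F_0 = f(\x + z\mathbf{e}_{v_1} + \dots + z\mathbf{e}_{v_d})$, which settles the case $k = 0$.

Let $1 \leq k \leq d$ and $m \coloneqq d-k+1$. The products defining $F_{k-1}$ and $F_k$ differ only in the factor $i = k$. Let $R_\tau$ be the result of applying all the other factors to $f$, and put
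\[
A \coloneqq \E_\tau R_\tau, \qquad B \coloneqq \E_\tau\, \partial_{v_{\tau(k)}} R_\tau .
\]
These polynomials are multiaffine in $\x$, and
\begin{equation}\label{eq:three}
F_{k-1} = A + zB, \qquad F_k = A - \partial_{u_k} B, \qquad \partial_z F_{k-1} = mB.
\end{equation}
The first two identities hold by definition. For the third, the product rule gives one term for each of the $m$ indices $j \geq k$. The term $j = k$ is $B$. So is every other term, because exchanging the values $\tau(j)$ and $\tau(k)$ preserves the distribution of $\tau$ and leaves the factors $i < k$ unchanged.

Now $F_{k-1}$ has degree at most $m$ in $z$. By the induction hypothesis and Lemma \ref{lem:lag},
\[
A + tB = F_{k-1} + \frac{t-z}{m}\,\partial_z F_{k-1} \neq 0 \qquad \text{for all } \x \in \UH^V \text{ and } z,t \in \UHc .
\]
Applying Lemma \ref{lem:con} for each fixed $z \in \UHc$, we conclude that $F_k = A - \partial_{u_k}B$ has no zero in $\UH^V \times \UHc$.
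\end{proof}

\begin{corollary}
All zeros of $\mu_{d,G}(x)$ are real, for every $d \geq 1$ and every finite multigraph $G$.
\end{corollary}

\begin{proof}
The polynomial has real coefficients, and by Theorem \ref{thm:main} it has no zero in $\UH$.
\end{proof}

\begin{example}
Let $G$ be a single loop, let $d = 2$ and $f = x_1x_2$. Then
\[
F_0 = (x_1+z)(x_2+z), \qquad F_1 = x_1x_2 + \frac z2 (x_1+x_2) - \frac12, \qquad F_2 = x_1x_2 - 1.
\]
The two coverings of $G$ are a pair of loops and a double edge. Their matching polynomials are $x_1x_2$ and $x_1x_2 - 2$, whose average is indeed $F_2$.
\end{example}

\begin{remark}\label{rem:grace}
For $d = 1$, Theorem \ref{thm:main} is the multivariate Heilmann-Lieb theorem. If $G$ is a single edge $uv$ with $u \neq v$, then the substitution $x_{u_i} = a_i$, $x_{v_j} = 1/b_j$ turns it into the statement
\[
\sum_{\tau \in S_d} \prod_{i=1}^d (a_i - b_{\tau(i)}) \neq 0 \qquad \text{whenever } \im a_i > 0 > \im b_j \text{ for all } i,j.
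\]
This is Grace's apolarity theorem for a half-plane, in the form used in \cite{RueG}. The proof above therefore establishes both classical theorems along the way.
\end{remark}

\begin{remark}
In the arXiv version of \cite{Ami}, a loop is handled by applying the Grace-Walsh-Szeg\H{o} theorem to $\sum_{\tau \in S_d} \prod_{i : \tau(i) \neq i} (1 - x_i x_{\tau(i)})$. This step needs a correction. For $d = 2$ the sum is $1 + (1-x_1x_2)^2$, which is not multiaffine and vanishes when $x_1 = x_2$ is the square root of $1+\sqrt{-1}$ in $\UH$. The remedy is to keep the factors with $\tau(i) = i$. This does not change the multiaffine part, and the sum then arises from the stable polynomial of an ordinary edge by identifying variables. In our proof the question does not come up, because \eqref{eq:three} holds whether or not $u = v$.
\end{remark}

\section{Stability of relaxed subgraph polynomials}

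Let $H$ be a hypergraph on $[n] = \{1,\dots,n\}$ and let $\bk \in \mathbb{N}^n$. Following \cite{Ami}, a \textit{relaxed $\bk$-subgraph} of $H$ is a family $K = (S_e)_{e \in E}$ with $E \subseteq E(H)$, $S_e \subseteq e$ and $|S_e| \geq 2$, such that $\deg_K(i) \coloneqq |\{e \in E : i \in S_e\}| \leq \kappa_i$ for all $i$. The associated polynomial is\footnote{In \cite{Ami} the powers of $x_i$ are printed only for vertices not covered by $K$. The operator formula stated there requires all $i \in [n]$, so we use that reading. The two agree for $\bk = (1,\dots,1)$.}
\[
\eta_H^{\bk}(\x) \coloneqq \sum_K (-1)^{|E|} \prod_{e \in E} (|S_e|-1) \prod_{i=1}^n \frac{\kappa_i!}{(\kappa_i - \deg_K(i))!}\, x_i^{\kappa_i - \deg_K(i)} .
\]
The choice $\bk = (1,\dots,1)$ gives the \textit{relaxed matching polynomial} of $H$. Write $\bd^S \coloneqq \prod_{i \in S} \partial_i$ and $\x^{\bk} \coloneqq \prod_i x_i^{\kappa_i}$, and put
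\[
D_e \coloneqq \sum_{S \subseteq e} (1-|S|)\, \bd^S .
\]
This is the multiaffine part of $(1 - \sum_{i \in e} \partial_i) \prod_{i \in e} (1+\partial_i)$, the operator used in \cite{Ami}.

\begin{theorem}[Amini \cite{Ami}]\label{thm:hyper}
For every $H$ and $\bk$ we have $\eta_H^{\bk}(\x) = \prod_{e \in E(H)} D_e\, \x^{\bk}$, and this polynomial is stable.
\end{theorem}

\begin{proof}
The identity follows by expanding the product, as the empty set contributes $1$ to $D_e$ and singletons contribute $0$. Since $\x^{\bk}$ is stable, it remains to show that $D_e$ preserves stability. Lemma \ref{lem:lag}, with $z = 0$ and with $mt$ in place of $t$, says that a polynomial $g$ without zeros in $\UHc$ satisfies
\begin{equation}\label{eq:zero}
g(0) + t g'(0) \neq 0 \qquad \text{for all } t \in \UHc .
\end{equation}
Let $f$ be stable and $\x \in \UH^n$. Taking $g(s) = f(\x + s\mathbf{e}_i)$ shows that $1 + t\partial_i$ preserves stability for every $t \in \UHc$. Consequently
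\[
g(s) \coloneqq \prod_{i \in e} \bigl(1 + (1+s)\partial_i\bigr) f(\x) = \sum_{S \subseteq e} (1+s)^{|S|}\, \bd^S f(\x)
\]
has no zero in $\UHc$. Applying \eqref{eq:zero} to this $g$ with $t = -1$ gives $D_e f(\x) = g(0) - g'(0) \neq 0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ami} N.~Amini, \emph{Stable multivariate generalizations of matching polynomials}, arXiv:1905.02264 (2019).

\bibitem{Asa} T.~Asano, \emph{Theorems on the partition functions of the Heisenberg ferromagnets}, J. Phys. Soc. Japan \textbf{29} (1970), 350--359.

\bibitem{BB} J.~Borcea and P.~Br\"and\'en, \emph{The Lee-Yang and P\'olya-Schur programs. I. Linear operators preserving stability}, Invent. Math. \textbf{177} (2009), 541--569.

\bibitem{COSW} Y.-B.~Choe, J.~G.~Oxley, A.~D.~Sokal and D.~G.~Wagner, \emph{Homogeneous multivariate polynomials with the half-plane property}, Adv. in Appl. Math. \textbf{32} (2004), 88--187.

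\bibitem{HPS} C.~Hall, D.~Puder and W.~F.~Sawin, \emph{Ramanujan coverings of graphs}, Adv. Math. \textbf{323} (2018), 367--410.

\bibitem{HL} O.~J.~Heilmann and E.~H.~Lieb, \emph{Theory of monomer-dimer systems}, Comm. Math. Phys. \textbf{25} (1972), 190--232.

\bibitem{Lea} J.~Leake, \emph{A representation theoretic explanation of the Borcea-Br\"and\'en characterization}, arXiv:1706.06168 (2017).

\bibitem{LS} E.~H.~Lieb and A.~D.~Sokal, \emph{A general Lee-Yang theorem for one-component and multicomponent ferromagnets}, Comm. Math. Phys. \textbf{80} (1981), 153--179.

\bibitem{MSS} A.~W.~Marcus, D.~A.~Spielman and N.~Srivastava, \emph{Interlacing families I: Bipartite Ramanujan graphs of all degrees}, Ann. of Math. \textbf{182} (2015), 307--325.

\bibitem{RS} Q.~I.~Rahman and G.~Schmeisser, \emph{Analytic theory of polynomials}, Oxford University Press, 2002.

\bibitem{Rue} D.~Ruelle, \emph{Zeros of graph-counting polynomials}, Comm. Math. Phys. \textbf{200} (1999), 43--56.

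\bibitem{RueG} D.~Ruelle, \emph{Grace-like polynomials}, arXiv:math-ph/0009030 (2000).

\bibitem{Wag} D.~G.~Wagner, \emph{Multivariate stable polynomials: theory and applications}, Bull. Amer. Math. Soc. \textbf{48} (2011), 53--84.

\end{thebibliography}

\end{document}
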